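# A Short Proof of the Tail Asymptotics of Gaussian Suprema over Threshold Dependent Random Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract:** Dębicki, Hashorva and Ji found the exact and the logarithmic asymptotics of $\mathbb P\{\sup_{t\in[0,\mathcal T/u^\gamma]}X(t)>u\}$ for a centered Gaussian process $X$ and an independent random time $\mathcal T$. We give simpler proofs of both theorems. The four logarithmic regimes follow from one variational formula, which comes from the Borell-TIS inequality and an exponential moment of $\mathcal T^p$, where $p$ is the power in the tail of $\mathcal T$. The formula also covers a critical case that was left open. The exact asymptotics follow from one inequality valid for every independent horizon. We also supply a correction needed when $\gamma=0$ and $\mathcal T$ has an atom at the point of maximal variance.

## 1 Introduction

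For a centered Gaussian process $\{X(t),t\ge0\}$ whose variance peaks at a single point, the asymptotic probability of exceeding a high level on a fixed interval has been known since Piterbarg and Prisyazhnyuk (1978). Dębicki, Hashorva and Ji (2014), hereafter DHJ, studied the random-horizon probability

$$\pi(u):=\mathbb P\Big\{\sup_{t\in[0,\mathcal T/u^\gamma]}X(t)>u\Big\},\qquad u\to\infty,$$

where $\gamma\ge0$ and $\mathcal T\ge0$ is independent of $X$. It arises, for instance, as the ruin probability of a fractional Brownian motion (fBm) risk process run on a random clock. DHJ have two main results, their Theorem 3.1 (exact asymptotics) and Theorem 3.3 (logarithmic asymptotics). We reprove both.

*Contribution*: a) DHJ obtain the exact asymptotics from separate upper and lower bounds. They estimate the intervals to the left and right of the peak by Piterbarg's inequality and the Borell-TIS inequality. We replace these estimates by Lemma 5.1, which applies the classical fixed-interval theorem to a weighted copy of $X$. That theorem is needed in any case, since it is the special case of a constant horizon. Piterbarg's inequality is no longer used.

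b) The larger saving is in the logarithmic asymptotics, where DHJ argue separately in four regimes. In the critical regime they split an integral into three parts, apply Piterbarg's inequality and integrate by parts. The last regime repeats this on a shrinking scale. We prove one upper and one lower bound, valid in all regimes, and what remains is to minimize a function of one variable. The local regularity conditions on $X$ are not needed, and neither are the two extra hypotheses of the critical case.

Three ingredients are taken from DHJ: the window width $u^{-2/(1+\beta)}$, the passage from $\mathcal T$ to a power of $\mathcal T$, and the lower bound using a single time point. The facts on long tails that we reprove are standard (Foss et al. (2013)). So are Chernoff's exponential moment method, deterministic weighting of a Gaussian process (Hüsler and Piterbarg (1999)), and the use of Borell-TIS for logarithmic asymptotics (Dębicki et al. (2010)).

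Random horizons for other classes of processes are treated in Arendarczyk and Dębicki (2011, 2012), Dębicki, Farkas and Hashorva (2013) and Dębicki et al. (2026). We know of no earlier alternative proof of the two theorems.

Section 2 contains the assumptions and the two classical results that we quote. Section 3 states the theorems, Section 4 illustrates them on risk processes, and Section 5 proves them.

## 2 Preliminaries

Let $\Psi$ be the tail function of the $N(0,1)$ law. We write $f\sim g$ if $f/g\to1$, and we set $1/0=\infty$ and $e^{-\infty}=0$.

The variable $\mathcal T$ is *$h$-insensitive* if its tail is positive and $\mathbb P\{\mathcal T>x\pm h(x)\}\sim\mathbb P\{\mathcal T>x\}$ as $x\to\infty$. It has a *log-power tail* with coefficient $L>0$ and power $p>0$ if

$$\log\mathbb P\{\mathcal T>x\}\sim-Lx^p,\qquad x\to\infty.\tag{1}$$

As in DHJ, we always assume:

**A0.** $X$ is centered Gaussian with a.s. continuous and bounded paths on $[0,\infty)$. For some $t_0>0$, its standard deviation satisfies $\sigma(t)<\sigma(t_0)=1$ for all $t\ne t_0$.

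A Gaussian process with continuous paths is mean-square continuous, so $\sigma$ is continuous. The remaining conditions of DHJ are used only for the exact asymptotics.

**A1.** $1-\sigma(t)\sim a|t-t_0|^\beta$ as $t\to t_0$, where $a,\beta>0$.

**A2.** $1-\mathrm{Corr}(X(s),X(t))\sim d|t-s|^\alpha$ as $s,t\to t_0$, where $d>0$ and $\alpha\in(0,2]$.

**A3.** $\mathbb E(X(t)-X(s))^2\le Q|t-s|^r$ whenever $s,t\in[0,H]$ and $|t-s|<1$, where $Q>0$, $H>t_0$ and $r\in(0,2]$.

**A4.** $\limsup_{t\to\infty}\sigma(t)<1$.

Put

$$M(s)=\sup_{t\in[0,s]}X(t),\qquad M(\infty)=\sup_{t\ge0}X(t),\qquad \pi_\infty(u)=\mathbb P\{M(\infty)>u\}.$$

The first result we quote is the Borell-TIS inequality (Adler and Taylor (2007), Theorem 2.1.1). Under **A0** it gives $m:=\mathbb EM(\infty)<\infty$ and, for every non-empty interval $I\subset[0,\infty)$,

$$\mathbb P\Big\{\sup_{t\in I}X(t)>u\Big\}\le\exp\Big(-\frac{(u-m)^2}{2\sup_{t\in I}\sigma^2(t)}\Big),\qquad u>m.\tag{2}$$

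The same $m$ serves for all $I$, because $\mathbb E\sup_IX\le m$.

For the second, let $B_\alpha$ be an fBm with variance $|t|^\alpha$. The Pickands and Piterbarg constants are

$$\mathcal H_\alpha=\lim_{S\to\infty}\frac1S\,\mathbb E\sup_{t\in[0,S]}e^{\sqrt2B_\alpha(t)-t^\alpha},\qquad \mathcal P^R_\alpha=\mathbb E\sup_{t\in\mathbb R}e^{\sqrt2B_\alpha(t)-(1+R)|t|^\alpha},\quad R>0.$$

Define $\mathcal P^R_{\alpha,+}$ like $\mathcal P_\alpha^R$, with the supremum over $t\ge0$. All three are positive and finite. Set $\Lambda_{\alpha,\beta}(u)=u^{\max(2/\alpha-2/\beta,\,0)}$ and

$$(\mathcal C_{\alpha,\beta},\kappa)=\begin{cases}\big(2\mathcal H_\alpha\Gamma(1+1/\beta)d^{1/\alpha}a^{-1/\beta},\ 1/2\big),&\alpha<\beta,\\ \big(\mathcal P_\alpha^{a/d},\ \mathcal P_{\alpha,+}^{a/d}/\mathcal P_\alpha^{a/d}\big),&\alpha=\beta,\\ (1,\ 1),&\alpha>\beta.\end{cases}$$

**Theorem 2.1** (Piterbarg and Prisyazhnyuk (1978)). *Under **A0–A3**, as $u\to\infty$,*

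$$\mathbb P\{M(H)>u\}\sim\mathcal C_{\alpha,\beta}\Lambda_{\alpha,\beta}(u)\Psi(u),\qquad \mathbb P\{M(t_0)>u\}\sim\kappa\,\mathcal C_{\alpha,\beta}\Lambda_{\alpha,\beta}(u)\Psi(u).$$

These are the cases of an interior and of an endpoint maximum of the variance. For the constants in this form, see Theorem 2.1 of Dębicki, Hashorva and Liu (2017) and the remark after it.

If **A4** also holds, then $\sup_{t\ge H}\sigma(t)<1$. By (2), an exceedance on $[H,\infty)$ then has probability $o(\Psi(u))$. Hence under **A0–A4**

$$\pi_\infty(u)\sim\mathcal C_{\alpha,\beta}\Lambda_{\alpha,\beta}(u)\Psi(u).\tag{3}$$

## 3 Main Results

In both theorems, $\mathcal T$ is a non-negative random variable independent of $X$, and $u\to\infty$.

**Theorem 3.1.** *Assume **A0–A4**.*

*i) If $\gamma=0$ and $\mathbb P\{\mathcal T\ge t_0\}>0$, then*

$$\pi(u)\sim\mathcal C_{\alpha,\beta}\Lambda_{\alpha,\beta}(u)\Psi(u)\,\big(\mathbb P\{\mathcal T>t_0\}+\kappa\,\mathbb P\{\mathcal T=t_0\}\big).$$

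*ii) If $\gamma>0$ and $\mathcal T$ is $x^{1-2/(\gamma(1+\beta))}$-insensitive, then*

$$\pi(u)\sim\mathcal C_{\alpha,\beta}\Lambda_{\alpha,\beta}(u)\Psi(u)\,\mathbb P\{\mathcal T\ge t_0u^\gamma\}.$$

**Remark 3.2.** DHJ state i) with the factor $\mathbb P\{\mathcal T\ge t_0\}$. The two statements coincide if $\mathbb P\{\mathcal T=t_0\}=0$ or $\kappa=1$. Otherwise the correction is necessary, as Example 4.1 confirms by a direct computation.

For the logarithmic asymptotics, define

$$J(\lambda)=\min_{t\ge0}\Big(\frac1{2\sigma^2(t)}+\lambda t^p\Big),\qquad\lambda>0.\tag{4}$$

The function in brackets is continuous with values in $[1/2,\infty]$, and it is larger at every $t>t_0$ than at $t_0$. So the minimum is finite and is attained at some $t_\lambda\in[0,t_0]$, with $\sigma(t_\lambda)>0$.

To state the critical case in the notation of DHJ, let

$$\widehat\sigma(s)=\max_{t\in[0,s]}\sigma(t),\qquad\widetilde\sigma_{L,\gamma}(s)=\frac1{2\widehat\sigma^2(s)}+Ls^{2/\gamma}\quad(\gamma>0),$$

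and let $A_0$ be the smallest minimizer of $\widetilde\sigma_{L,\gamma}$ on $[0,t_0]$.

**Theorem 3.3.** *Assume **A0** and (1). For every $\gamma\ge0$,*

$$\log\pi(u)\sim-u^2J(Lu^{\gamma p-2}).\tag{5}$$

*In particular:*

*i) If $\gamma p<2$, then $u^{-2}\log\pi(u)\to-1/2$.*

*ii) If $\gamma p=2$, then $u^{-2}\log\pi(u)\to-\widetilde\sigma_{L,\gamma}(A_0)$.*

*iii) If $\gamma p>2$ and $\sigma(0)>0$, then $u^{-2}\log\pi(u)\to-1/(2\sigma^2(0))$.*

*iv) If $\gamma p>2$ and $\sigma(t)\sim Dt^\eta$ as $t\downarrow0$, with $D,\eta>0$, then $u^{-2p(\eta\gamma+1)/(2\eta+p)}\log\pi(u)\to-A_1$, where*

$$A_1=\frac12D^{-\frac{2p}{2\eta+p}}\Big(\frac{Lp}\eta\Big)^{\frac{2\eta}{2\eta+p}}+L^{\frac{2\eta}{2\eta+p}}\Big(\frac\eta{pD^2}\Big)^{\frac p{2\eta+p}}.$$

**Remark 3.4.** DHJ prove i)–iv) under **A0–A4**. In ii) they also require $A_0>0$ and a locally bounded derivative of $\widehat\sigma$, and they leave the case $A_0=0$ open.

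For an example outside their hypotheses, take $X(t)=(N_1\cos t+N_2\sin t)/\sqrt{1+|t-1|}$ with independent standard normal $N_1,N_2$. Let $\gamma=2$ and let $\mathcal T$ be exponential with rate $L$. Then $\widetilde\sigma_{L,2}(s)=1+(L-\frac12)s$ on $[0,1]$, so the limit in ii) is $-\min(1,L+\frac12)$. Here $\widehat\sigma$ has a corner at $1$, and $A_0=0$ when $L\ge1/2$.

## 4 Ruin Probabilities for fBm on a Random Clock

Let $Y$ be a continuous non-decreasing process with $Y(0)=0$, independent of $B_\alpha$. For $c,T>0$ and $\theta>\alpha/2$, consider the ruin probability

$$\psi_T(u)=\mathbb P\Big\{\sup_{t\in[0,T]}\big(B_\alpha(Y(t))-cY(t)^\theta\big)>u\Big\}.$$

We use the reduction of DHJ. With $V_0=\max_{t\ge0}t^{\alpha/2}/(1+ct^\theta)$, the process $X(t)=B_\alpha(t)/(V_0(1+ct^\theta))$ satisfies **A0**. By self-similarity, $\psi_T(u)=\pi(u^{1-\alpha/(2\theta)}/V_0)$ with $\gamma=2/(2\theta-\alpha)$ and $\mathcal T=V_0^{-\gamma}Y(T)$.

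If $Y(T)$ satisfies (1), then (5) and the substitution $s=u^{1/\theta}t$ give

$$\log\psi_T(u)\sim-\min_{s>0}\Big(\frac{(u+cs^\theta)^2}{2s^\alpha}+Ls^p\Big).$$

This one formula covers the three regimes of Proposition 4.2 in DHJ.

**Example 4.1.** For $\alpha=\theta=c=1$ the process above is $X(t)=2B_1(t)/(1+t)$. It satisfies **A0–A4** with $t_0=1$ and $\beta=2$. Now $X(t)>u$ means $B_1(t)>u/2+ut/2$, so the formula for Brownian motion crossing a line gives

$$\pi_\infty(u)=e^{-u^2/2},\qquad\mathbb P\{M(1)>u\}=\Psi(u)+\tfrac12e^{-u^2/2}.$$

With $\gamma=0$ and $\mathcal T\equiv1$ we get $\pi(u)/\pi_\infty(u)\to1/2=\kappa$, although $\mathbb P\{\mathcal T\ge t_0\}=1$.

## 5 Proofs

The following lemma contains all the Gaussian estimates needed for Theorem 3.1. It is not used for Theorem 3.3.

**Lemma 5.1.** *Under **A0–A4** there are constants $K,b>0$ such that, for all $u\ge1$, all $\varepsilon\in(0,1]$ and every random variable $S\ge0$ independent of $X$,*

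$$\left|\frac{\mathbb P\{M(S)>u\}}{\pi_\infty(u)}-\mathbb P\{S\ge t_0\}\right|\le\mathbb P\{|S-t_0|<\varepsilon\}+Ke^{-bu^2\varepsilon^\beta}.\tag{6}$$

*Proof.* Let $F$ be the event that $X(t)>u$ for some $t$ with $|t-t_0|\ge\varepsilon$. Suppose that $F$ fails and $|S-t_0|\ge\varepsilon$. Then $[0,S]$ contains all exceedance times if $S\ge t_0$, and none if $S<t_0$. So the events $\{M(S)>u\}$ and $\{M(\infty)>u,\ S\ge t_0\}$ can differ only on

$$F\cup\{M(\infty)>u,\ |S-t_0|<\varepsilon\}.$$

By independence, it remains to show that $\mathbb P\{F\}\le Ke^{-bu^2\varepsilon^\beta}\pi_\infty(u)$.

Consider the weighted process

$$W(t)=\Big(1+\frac{1-\sigma(t)}2\Big)X(t).$$

It has continuous bounded paths and the same correlation function as $X$. Its standard deviation $\sigma_W$ and its increments satisfy

$$1-\sigma_W=\tfrac12(1-\sigma)(2-\sigma),\qquad\|W(t)-W(s)\|_2\le2\|X(t)-X(s)\|_2,$$

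where the second relation uses $|\sigma(t)-\sigma(s)|\le\|X(t)-X(s)\|_2$. Thus $W$ satisfies **A0–A4** with the same $\alpha,\beta$ and with $a/2$ in place of $a$. By (3), for $x\ge1$ both $\pi_\infty(x)$ and $\mathbb P\{\sup W>x\}$ lie between positive constant multiples of $\Lambda_{\alpha,\beta}(x)x^{-1}e^{-x^2/2}$. Hence, for some $K$,

$$\mathbb P\{\sup W>(1+\delta)u\}\le Ke^{-\delta u^2}\pi_\infty(u),\qquad u\ge1,\ \delta\in[0,1].$$

By **A0**, **A1** and **A4**, there is $b\in(0,1]$ with $1-\sigma(t)\ge2b\min(|t-t_0|,1)^\beta$ for all $t\ge0$. On $F$ we therefore have $\sup W>(1+b\varepsilon^\beta)u$. Taking $\delta=b\varepsilon^\beta$ finishes the proof. $\Box$

### 5.1 Proof of Theorem 3.1

By (3), it suffices to find the asymptotics of $\pi(u)/\pi_\infty(u)$.

i) For fixed $s$, the ratio $\mathbb P\{M(s)>u\}/\pi_\infty(u)$ lies in $[0,1]$. By (6) with $S\equiv s$ and $\varepsilon=\min(|s-t_0|,1)$, it tends to $0$ if $s<t_0$ and to $1$ if $s>t_0$. By Theorem 2.1, it tends to $\kappa$ if $s=t_0$. Integrate over the law of $\mathcal T$ and use bounded convergence.

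ii) Let $q=2/(\gamma(1+\beta))$ and $G(y)=\mathbb P\{\mathcal T^q>y\}$. Since $(x+x^{1-q})^q-x^q\to q$, insensitivity gives, for $y=x^q\to\infty$,

$$G(y)\ge G(y+q/2)\ge\mathbb P\{\mathcal T>x+x^{1-q}\}\sim G(y).$$

So the increments of the monotone function $\log G$ over steps of length $q/2$ tend to $0$. Summing them yields

$$G(y+O(1))\sim G(y),\qquad\log G(y)=o(y).\tag{7}$$

Apply (6) with $S=\mathcal T/u^\gamma$ and $\varepsilon=u^{-\gamma q}$, and put $y=t_0^q/\varepsilon$. By (7),

$$\mathbb P\{S>t_0\pm\varepsilon\}=G\big((t_0\pm\varepsilon)^q/\varepsilon\big)=G(y+O(1))\sim G(y).$$

Hence $\mathbb P\{S\ge t_0\}\sim G(y)$ and $\mathbb P\{|S-t_0|<\varepsilon\}=o(G(y))$. Also $u^2\varepsilon^\beta=1/\varepsilon=y/t_0^q$, so the last term in (6) is $o(G(y))$, again by (7). Therefore

$$\pi(u)/\pi_\infty(u)\sim\mathbb P\{S\ge t_0\}=\mathbb P\{\mathcal T\ge t_0u^\gamma\}.\qquad\Box$$

### 5.2 Proof of Theorem 3.3

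Write $\lambda=Lu^{\gamma p-2}$, so that $u^2\lambda s^p=L(u^\gamma s)^p$. Fix $\rho\in(0,1)$.

*Upper bound.* For each $s\ge0$ we have $\widehat\sigma(s)=\sigma(t)$ for some $t\le s$, so (4) gives

$$\frac1{2\widehat\sigma^2(s)}\ge J(\lambda)-\lambda s^p.\tag{8}$$

Let $u$ be so large that $u-m\ge\sqrt\rho\,u$. By (2) and (8), for all $s\ge0$,

$$\mathbb P\{M(s)>u\}\le\exp\Big(-\frac{\rho u^2}{2\widehat\sigma^2(s)}\Big)\le e^{-\rho u^2J(\lambda)}\,e^{\rho L(u^\gamma s)^p}.$$

Integrating over the law of $\mathcal T/u^\gamma$, we obtain

$$\pi(u)\le e^{-\rho u^2J(\lambda)}\,\mathbb E\,e^{\rho L\mathcal T^p}.\tag{9}$$

The expectation does not depend on $u$, and it is finite by (1) because $\rho<1$.

*Lower bound.* There is $k=k(\rho)>0$ such that

$$\Psi(x)\ge ke^{-x^2/(2\rho)},\qquad\mathbb P\{\mathcal T>x\}\ge ke^{-Lx^p/\rho}\qquad\text{for all }x\ge0.$$

Indeed, both hold with $k=1$ for large $x$, and both tails are bounded away from $0$ on bounded sets. By independence,

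$$\pi(u)\ge\mathbb P\{X(t_\lambda)>u\}\,\mathbb P\{\mathcal T>u^\gamma t_\lambda\}\ge k^2e^{-u^2J(\lambda)/\rho}.\tag{10}$$

Take logarithms in (9) and (10) and divide by $u^2J(\lambda)$, which is at least $u^2/2$. Letting $u\to\infty$ and then $\rho\uparrow1$ proves (5). It remains to evaluate $J$.

*Case $\gamma p<2$.* Here $\lambda\to0$, and $\frac12\le J(\lambda)\le\frac12+\lambda t_0^p$. This gives i).

*Case $\gamma p=2$.* Here $\lambda=L$ and $p=2/\gamma$. Using in turn (8), the definition of $A_0$, and $\widehat\sigma\ge\sigma$, we get

$$J(L)\le\widetilde\sigma_{L,\gamma}(A_0)\le\widetilde\sigma_{L,\gamma}(t_L)\le J(L).$$

This gives ii).

*Case $\gamma p>2$.* Here $\lambda\to\infty$. In both iii) and iv), $\sigma(t)>0$ for all small $t>0$. For each such $t$, the bound $\lambda t_\lambda^p\le J(\lambda)\le1/(2\sigma^2(t))+\lambda t^p$ shows that $\limsup t_\lambda\le t$. Thus $t_\lambda\to0$.

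If $\sigma(0)>0$, then $1/(2\sigma^2(t_\lambda))\le J(\lambda)\le1/(2\sigma^2(0))$, and iii) follows from the continuity of $\sigma$.

In iv), compare the function minimized in (4) with

$$g_\lambda(t)=\frac1{2D^2t^{2\eta}}+\lambda t^p.$$

The ratio of the two functions tends to $1$ as $t\downarrow0$, uniformly in $\lambda$. The minimizer of $g_\lambda$ is $t^*_\lambda=(\eta/(p\lambda D^2))^{1/(2\eta+p)}$. Both $t_\lambda$ and $t^*_\lambda$ are positive and tend to $0$. Evaluating the two functions at these points gives

$$J(\lambda)\sim g_\lambda(t^*_\lambda)=A_1(\lambda/L)^{2\eta/(2\eta+p)}.$$

Since $\lambda/L=u^{\gamma p-2}$, we conclude that $u^2J(\lambda)\sim A_1u^{2p(\eta\gamma+1)/(2\eta+p)}$, which is iv). $\Box$
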